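\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\F{{\mathbb F}_p}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\dist{\mathrm{dist}}
\newtheorem{theorem}{Theorem}

\title{Direct products of actions disjoint from mixing.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that every countable abelian $p$-group of infinite rank has a weakly mixing action which is disjoint from all mixing actions but whose Cartesian square has a non-trivial mixing factor. It also has three pairwise disjoint actions, mixing of all orders, each a factor of the product of the other two. For these groups, Furstenberg's problem on disjointness and direct products thus has a negative answer even among mixing systems.
\end{abstract}

Let $G$ be a countably infinite abelian group. By a system we mean a measure preserving action of $G$ on a standard probability space, and we write $X\perp Y$ when the product measure is the only joining of $X$ and $Y$. For $G=\Z$, Parreau \cite{P} found in each non-mixing system a non-trivial factor disjoint from all mixing systems. The same holds for every $G$, and joining such a factor with any system disjoint from mixing gives again a system disjoint from mixing (see \cite{FMZ}, where the case of $\Z$ is credited to Lema\'nczyk and Tehungue). This leaves open whether the whole class of systems disjoint from mixing is closed under direct products. For comparison, when $G=\Z$, disjointness from all ergodic systems is preserved by products \cite{BGR}, and disjointness from all weakly mixing systems is not preserved by joinings \cite{LP}.

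The question is a case of Problem B of Furstenberg \cite{F}: do $X\perp Y_1$ and $X\perp Y_2$ imply $X\perp Y_1\times Y_2$? Rotations by $\alpha$, $\beta$ and $\alpha+\beta$ give obvious counterexamples, so the problem is about weakly mixing systems; see \cite{K} for a recent account. A counterexample carries a pairwise independent joining which is not the product measure, and for $\Z$ the theorem of Host \cite{H} excludes this when the spectrum is singular. For larger groups such joinings are classical, even in zero entropy, as in Ledrappier's example \cite{L}. But there the three systems are isomorphic, so they say nothing about disjointness.

We answer both questions in the negative for all abelian $p$-groups of infinite rank, for instance the additive group of $\F[t]$. This also answers the analogues, for these groups, of Questions 1.1, 3.4, 3.7 and 3.8 of \cite{K}. We do not settle the case $G=\Z$, which is Furstenberg's original one.

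\vskip 1ex
From now on $p$ is a prime, $\omega$ is a primitive $p$-th root of unity, and $G$ is a countable abelian $p$-group with infinitely many elements of order $p$. We shall exhaust $G$ by finite subgroups $\{0\}=G_0\subset G_1\subset\cdots$. At any step we are free to take $G_i=G_{i-1}\oplus H$, where $H$ is an $\F$-vector space of any prescribed finite dimension.

Suppose we are given finite $G_i$-sets $X_i$, with their uniform measures, and measure preserving $G_{i-1}$-equivariant maps $\pi:X_i\to X_{i-1}$. The inverse limit $X$ is then a system, since each $g\in G$ acts compatibly on all $X_i$ with $i$ large. The coordinate of $x\in X$ in $X_i$ is written $x_i$. For a $G_{i-1}$-set $E$, let
$$E^{\uparrow}=\{y:G_i\to E\ ;\ y(g+h)=g\,y(h)\ \hbox{ for } g\in G_{i-1},\ h\in G_i\}.$$
The group $G_i$ acts on it by $(ty)(h)=y(h+t)$, and we put $\pi y=y(0)$. When $G_i=G_{i-1}\oplus H$, we identify $E^{\uparrow}$ with the set of all maps $H\to E$.

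For a map $P$ from an $\F$-vector space $H$ to an abelian group, put $\Delta_bP=P(\cdot+b)-P$. We say that $P$ has degree $<d$ if all its $d$-fold differences vanish. Once $d$ is fixed, $P\equiv P'$ means that $P-P'$ has degree $<d$. For each $d\ge2$ there is $\theta_d\in(0,1)$ with the following property. If $P:\F^N\to\F$ satisfies $P\equiv P_1+\cdots+P_m$, where the $P_j$ have degree exactly $d$ and depend on pairwise disjoint sets of at most $d+1$ coordinates, then
\begin{equation}\label{bias}
\bigl|\E_h\,\omega^{P(h)}\bigr|\le\theta_d^{\,m}.
\end{equation}
This is the usual estimate by Gowers norms (as in \cite{VW}). By $d$ applications of the Cauchy--Schwarz inequality, the $2^d$-th power of the left side is at most the mean of $\omega^{\Delta_{b_1}\cdots\Delta_{b_d}P}$, which is the product of the corresponding means for the $P_j$. Each of these has modulus less than $1$, because $\Delta_{b_1}\cdots\Delta_{b_d}P_j$ vanishes for $b_1=0$ but not identically. Finally, there are only finitely many functions on $\F^{d+1}$.

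We also use the fact that a finite $p$-group acting linearly on a non-zero $\F$-vector space fixes a non-zero vector.

\begin{theorem}\label{main}
There is a free weakly mixing action $X$ of $G$ which is disjoint from every mixing action, and such that $X\times X$ has a free mixing factor $K$. In particular, disjointness from mixing is not preserved by direct products, and $K$ is a factor of $X\times X$ although $K\perp X$.
\end{theorem}
{\em Proof.\ } The system $X$ will consist of cosets of a compact group $K$, twisted at infinitely many scales. Two twists can be compared at the cost of a rare correction, and this allows us to subtract two independent points of $X$. On the other hand, a system correlated with a single point has to single out a small set of twists, and this choice will turn out to be too rigid for a mixing system.

We construct by induction a finite $G_i$-set $X_i$, a finite $\F$-vector space $K_i$ with a linear action of $G_i$, a free action $(x,k)\mapsto x+k$ of $K_i$ on $X_i$ with $g(x+k)=gx+gk$, and a $G_i$-equivariant map $D_i:X_i\times X_i\to K_i$ with
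\begin{equation}\label{diff}
D_i(x+k,x'+k')=D_i(x,x')+k-k'.
\end{equation}
The space $K_i$ will be an invariant subspace of $K_{i-1}^{\uparrow}$, and we shall have $\pi(x+k)=\pi x+\pi k$. We start from $X_0=K_0=\F$ and $D_0(x,x')=x-x'$. There are three kinds of steps.

\vskip 1ex
(a) Let $G_i$ be a finite subgroup strictly containing $G_{i-1}$. Put $X_i=X_{i-1}^{\uparrow}$ and $K_i=K_{i-1}^{\uparrow}$, and let $D_i(y,y')(h)=D_{i-1}(y(h),y'(h))$.

\vskip 1ex
(b) Let $G_i=G_{i-1}\oplus H$ with $\dim H=i$. Let $K_i$ be the space of affine maps $H\to K_{i-1}$, and let $X_i$ be the set of maps $h\mapsto x+k(h)$ with $x\in X_{i-1}$ and $k\in K_i$. Define $D_i$ as in (a). By (\ref{diff}) it takes its values in $K_i$.

\vskip 1ex
(c) This step is attached to a non-zero linear form $\chi$ on $K_{i-1}$. Let $L$ be the intersection of the kernels of the forms $\chi\circ g$, $g\in G_{i-1}$. Taking a suitable multiple of a non-zero fixed vector of $K_{i-1}/L$, we find $e\in K_{i-1}$ with
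$$\chi(ge)=1\quad\hbox{for all } g\in G_{i-1}.$$
Put $d=i+1$. Let $n$ be a large integer depending only on $p$ and $i$; the size we need will appear at the end of the proof. Let
$$U=(\F^{d+1})^n,\qquad H=U\oplus\bigoplus_{b\in U}\F^d,\qquad G_i=G_{i-1}\oplus H,$$
and write $\bar h$ for the component in $U$ of $h\in H$. On $H$ consider the function $s(h)=\sum_{j=1}^n\prod_{l=0}^d\bar h_{j,l}$ and, for each $b\in U$, the product $\xi_b$ of the $d$ coordinates of the summand indexed by $b$. Let $C$ be the linear span of the functions $H\to\F$ of degree $<d$ and of the functions
$$\Delta_bs+\xi_b,\qquad b\in U.$$
The elements of $C$ have degree at most $d$, so $C$ is invariant under translations.

Let $K_i$ be the space of maps $k:H\to K_{i-1}$ such that $\chi(gk(\cdot))\in C$ for all $g\in G_{i-1}$. Let $X_i$ be the set of triples $(\gamma,\tau,y)$, where $\gamma\in G_{i-1}$, $\tau\in H$ and $y(h)=x+k(h)$, for some $x\in X_{i-1}$ and some $k:H\to K_{i-1}$ with
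\begin{equation}\label{twist}
\chi(gk(\cdot))\in s(\cdot+\tau)+C\quad\hbox{for all } g\in G_{i-1}.
\end{equation}
The group $G_i$ acts on $(\gamma,\tau)$ by translation and on $y$ as on $X_{i-1}^{\uparrow}$. The space $K_i$ acts on $y$ only, and $\pi(\gamma,\tau,y)=y(0)$. For given $\tau$, the solutions of (\ref{twist}) form the coset $s(\cdot+\tau)e+K_i$, and $K_i$ contains the constant maps. Hence $\pi$ preserves the uniform measures. Finally, with $b=\bar\tau-\bar\tau'$, put
\begin{equation}\label{corr}
D_i\bigl((\gamma,\tau,y),(\gamma',\tau',y')\bigr)(h)=D_{i-1}\bigl(y(h),y'(h)\bigr)+\xi_b(h+\tau)\,\gamma e.
\end{equation}
Apply $\chi\circ g$ to the right side. By (\ref{diff}) and (\ref{twist}) the result is, modulo $C$,
$$s(\cdot+\tau)-s(\cdot+\tau')+\xi_b(\cdot+\tau)\equiv\Delta_bs+\xi_b,$$
which belongs to $C$. So $D_i$ takes its values in $K_i$. Equivariance and (\ref{diff}) can be read on (\ref{corr}).

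\vskip 1ex
We arrange that steps (a) and (b) occur infinitely often, that the $G_i$ exhaust $G$, and that every non-zero linear form on every $K_j$, lifted by the maps $\pi$, is used in infinitely many steps (c). There are only countably many requirements, so this is possible. Let $X$ and $K$ be the inverse limits.

Let $t\in G_i\setminus G_{i-1}$. In all three cases the linear map $k\mapsto(k(0),k(t))$ sends $K_i$ onto $K_{i-1}^2$; in cases (b) and (c) this is because $K_i$ contains the affine maps. Therefore, for $k\in K$, the coordinates $k_j$ and $(tk)_j$ are independent whenever $t\notin G_j$, and $K$ is mixing. It is free, because the set of fixed points of an element $t\ne0$ is invariant and does not have full measure. In a step (a), the coordinates $x_{i-1}$ and $(tx)_{i-1}$ of $x\in X$ are independent as well. So $X$ is mixing along a sequence, hence weakly mixing. It is free, because $G_i$ acts freely on $X_i$ in each step (c).

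In steps (a) and (b) we have $\pi D_i(x_i,x_i')=D_{i-1}(x_{i-1},x_{i-1}')$. In a step (c) this equality fails only if $\xi_b(\tau)\ne0$, which has probability $(1-1/p)^{i+1}$ for the product measure. By the Borel--Cantelli lemma, for almost every $(x,x')\in X\times X$ there is a point $D(x,x')\in K$ whose $i$-th coordinate is $D_i(x_i,x_i')$ for all large $i$. The map $D$ is equivariant. It preserves the measure, since each $D_i$ is uniformly distributed by (\ref{diff}). Thus $K$ is a factor of $X\times X$.

\vskip 1ex
It remains to prove that $X$ is disjoint from any mixing system $(Z,\nu)$. Let $\int\mu_z\otimes\delta_z\,d\nu(z)$ be a joining, so that $g\mu_z=\mu_{gz}$. The functions on $X_j$ are spanned by those $f$ which satisfy $|f|\le1$ and
$$f(x+k)=\omega^{\chi(k)}f(x),\qquad k\in K_j,$$
for some linear form $\chi$ on $K_j$. We fix such an $f$ and show that $\varphi(z)=\int f\,d\mu_z$ is constant.

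If $\chi=0$, then $f$ is invariant under the group $H$ of every step (b) of index $i>j$. So $\varphi$ is invariant under infinitely many elements of $G$, and it is constant because $Z$ is mixing.

Now let $\chi\ne0$ and suppose that $\varphi\ne0$. Choose a step (c) attached to the lift of $\chi$, with an index $i>j$ such that $\int|\varphi|^2d\nu\ge1/i$. We use the notation of that step. For $x\in X$, write $x_i=(\gamma,\tau,y)$ and $y(h)=y(0)+k(h)$, and put $\psi_x=\chi\circ k$. Then
$$f(hx)=\omega^{\psi_x(h)}f(x)\quad (h\in H),\qquad \psi_x\in s(\cdot+\tau)+C.$$
Since $s$ has degree $d+1$, we have $\Delta_{b+b'}s\equiv\Delta_bs+\Delta_{b'}s$. So there are scalars $c_b$ such that
\begin{equation}\label{word}
\psi_x\equiv s(\cdot+\tau)+\sum_{b\in U}c_b(\Delta_bs+\xi_b)\equiv s(\cdot+u)+\sum_{b\in U}c_b\xi_b,
\end{equation}
where $u=\bar\tau+\sum_b c_bb$. The scalar $c_b$ is the $d$-fold difference of $\psi_x$ along the $d$ coordinates of $\xi_b$. It is thus unique and depends linearly on $\psi_x$. We regard $w(x)=(u,c)$ as a word over $\F$, of length $n(d+1)+|U|$, and we write $\dist(x,x')$ for the Hamming distance between $w(x)$ and $w(x')$. Let $\sigma$ be the linear map $(u,c)\mapsto u-\sum_b c_bb$, so that $\sigma(w(x))=\bar\tau$. The following two properties are immediate from the definitions.
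\begin{itemize}
\item[(i)] For $t\in U$ we have $w(tx)=w(x)+(t,0)$.
\item[(ii)] Adding $k\in K_i$ to $x_i$ changes $w(x)$ by a vector of $\ker\sigma$ which depends linearly on $k$.
\end{itemize}

In what follows $\PP$ and $\E$ refer to a point $z$ of law $\nu$ and to points of $X$ drawn independently with law $\mu_z$. This is the relatively independent self-joining over $Z$, the construction used in \cite{P}, and it is $G$-invariant. By (\ref{word}),
$$\psi_x-\psi_{x'}\equiv\Delta_{u-u'}s+\sum_b(c_b-c_b')\xi_b.$$
The difference of a product of $d+1$ coordinates in any non-zero direction of $\F^{d+1}$ has degree exactly $d$. So the right side is a sum of at least $\dist(x,x')/(d+1)$ functions as in (\ref{bias}). Averaging over $h\in H$, we get
$$\frac1i\le\E\,f(x)\overline{f(x')}=\E\,\frac1{|H|}\sum_{h\in H}f(hx)\overline{f(hx')}\le\E\,\theta_d^{\,\dist(x,x')/(d+1)}.$$
Let $r\ge1$ be the least integer such that $\theta_d^{\,r/(d+1)}\le1/(2i)$. Then
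\begin{equation}\label{near}
\PP\bigl(\dist(x,x')\le r\bigr)\ge\frac1{2i}.
\end{equation}

If $\dist(x,x')\le2r$, let $B(x,x')\subset U$ be the image under $\sigma$ of the set of words which agree at each place with $w(x)$ or with $w(x')$. Otherwise let $B(x,x')=\emptyset$. This set has at most $4^r$ elements, and it depends only on $\sigma(w(x))$ and $w(x')-w(x)$. For $v\in U$ define a function on $Z$ by
$$q_v(z)=\mu_z\otimes\mu_z\{(x,x')\ ;\ v\in B(x,x')\}.$$
By (i) we have $B(tx,tx')=B(x,x')+t$ for $t\in U$. So $\int q_v\,d\nu$ does not depend on $v$, it is at most $4^r/|U|$, and
\begin{equation}\label{upper}
\sum_{v\in U}\Bigl(\int q_v\,d\nu\Bigr)^2\le\frac{16^r}{|U|}.
\end{equation}

For a given $z$, however, one of the $q_v(z)$ is often large. We see this by extracting a kernel, as in the sunflower lemma of Erd\H os and Rado. Let $m(z)=\mu_z\otimes\mu_z(\dist\le r)$, suppose $m(z)>0$, and put $\delta=1/(2pr)$. There is a word $w_0$ such that the set $A$ of those $x$ for which $w(x)$ is within distance $r$ of $w_0$ has $\mu_z(A)\ge m(z)$. For $x\in A$, let $S(x)$ be the set of pairs (place, letter of $w(x)$) at the places where $w(x)$ differs from $w_0$. Choose a set $S$ of such pairs, maximal under inclusion subject to
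$$\mu_z(A_S)\ge m(z)\,\delta^{|S|},\qquad\hbox{where } A_S=\{x\in A\ ;\ S(x)\supset S\}.$$
The empty set satisfies this inequality, and necessarily $|S|\le r$. Let $w_*$ be the word $w_0$ modified according to $S$. By maximality, given $A_S$, the word $w(x)$ differs from $w_*$ at any fixed place with probability at most $p\delta$. It also differs from $w_*$ at no more than $r$ places. Hence, for two independent points of $A_S$, the probability that both words differ from $w_*$ at some common place is at most $rp\delta=1/2$. When there is no such place, $\sigma(w_*)\in B(x,x')$. Therefore
$$\max_v q_v(z)\ge\tfrac12\bigl(m(z)\,\delta^r\bigr)^2.$$
Take four points $x^1,\dots,x^4$. By (\ref{near}) and Jensen's inequality,
\begin{equation}\label{lower}
\PP\bigl(B(x^1,x^2)\cap B(x^3,x^4)\ne\emptyset\bigr)\ge\int\max_v q_v^2\,d\nu\ge\kappa,\qquad \kappa=\frac{\delta^{4r}}{4(2i)^4}.
\end{equation}

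We now show that this intersection survives when the second pair is moved far away. Consider a step (b) of index $l>i$, with $G_l=G_{l-1}\oplus H'$. For $t\in H'$, the point $(tx)_i$ is obtained by adding to $x_i$ an element of $K_i$ which depends linearly on $t$. By (ii),
$$w(tx)=w(x)+\Lambda_x(t),\qquad t\in H',$$
for a linear map $\Lambda_x:H'\to\ker\sigma$, and $\Lambda_{tx}=\Lambda_x$. Let $N(x,x')$ be the rank of $\Lambda_{x'}-\Lambda_x$. For $t$ in the kernel of this map, that is, for a proportion $p^{-N(x,x')}$ of the elements of $H'$, we have $B(tx,tx')=B(x,x')$.

As $t$ runs over $H'$, the word $w(tx')-w(tx)$ is uniformly distributed on an affine space of dimension $N=N(x,x')$. Such a space projects bijectively on some $N$ places, so it contains at most $(pN+1)^{2r}$ words of weight at most $2r$. Let $R$ be the least non-negative integer such that $(pN+1)^{2r}p^{-N}\le\kappa/2$ for all $N>R$. Since $\PP$ and $N(x,x')$ are $H'$-invariant,
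$$\PP\bigl(\dist(x,x')\le2r,\ N(x,x')>R\bigr)\le\kappa/2.$$
So, with probability at least $\kappa/2$, the event in (\ref{lower}) occurs and $N(x^3,x^4)\le R$. It follows that
\begin{align*}
\frac1{|H'|}\sum_{t\in H'}\sum_{v\in U}\int q_v(z)\,q_v(tz)\,d\nu(z)
&=\E\,\frac1{|H'|}\sum_{t\in H'}\bigl|B(x^1,x^2)\cap B(tx^3,tx^4)\bigr|\\
&\ge\frac{\kappa}{2p^R}.
\end{align*}
Let $l$ tend to infinity. Since $Z$ is mixing and $|H'|\to\infty$, the left side tends to the left side of (\ref{upper}). We obtain
$$|U|\le2\cdot16^r\,p^R/\kappa.$$
But $r$, $\kappa$ and $R$ depend only on $p$ and $i$. In the construction we take $n$ so large that $|U|=p^{n(d+1)}$ violates this inequality. Then $\varphi=0$, and the joining is the product measure.

\null\hfill$\blacksquare$

In Theorem \ref{main} only $K$ is mixing. With constant twists in place of the variable ones, all the systems can be made mixing of all orders. Here $\F^{\N}$ is the space of all sequences $\alpha=(\alpha_1,\alpha_2,\dots)$ in $\F$.

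\begin{theorem}\label{second}
There are free actions $Y(\alpha)$ of $G$, indexed by $\alpha\in\F^{\N}$, which are mixing of all orders and have the following properties. The system $Y(\alpha\pm\beta)$ is a factor of $Y(\alpha)\times Y(\beta)$. If $\alpha^1,\dots,\alpha^n$ are linearly independent, the product measure is the only joining of $Y(\alpha^1),\dots,Y(\alpha^n)$.

In particular, if $\alpha$ and $\beta$ are linearly independent, then $Y(\alpha)$, $Y(\beta)$ and $Y(\alpha+\beta)$ are pairwise disjoint, and each is a factor of the product of the other two.
\end{theorem}
{\em Proof.\ } We choose a new sequence $G_i$, and put $E_0=\F$ and $E_i=E_{i-1}^{\uparrow}$. We construct non-empty $G_i$-invariant sets $Y_i(\alpha)\subset Y_{i-1}(\alpha)^{\uparrow}\subset E_i$ such that the pairs $(\alpha,y)$ with $y\in Y_i(\alpha)$ form a linear subspace of $\F^{\N}\times E_i$. Each $Y_i(\alpha)$ is then a coset of $V_i=Y_i(0)$. We start from $Y_0(\alpha)=\F$. For odd $i$ we put $Y_i(\alpha)=Y_{i-1}(\alpha)^{\uparrow}$, and we use these steps to exhaust $G$.

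An even step is attached to a finite family $\chi_1,\dots,\chi_n$ of linear forms on $E_{i-1}$ which do not all vanish on $V_{i-1}$. Let
$$L=\{v\in V_{i-1}\ ;\ \chi_a(gv)=0\ \hbox{ for all } a\le n,\ g\in G_{i-1}\},$$
and choose $e\in V_{i-1}\setminus L$ fixed by $G_{i-1}$ modulo $L$. Then the scalars $\chi_a(e)$ are not all zero. Put $d=i+1$ and choose $m$ with $\theta_d^{\,m}\le1/i$. Let $G_i=G_{i-1}\oplus H$, where $H$ is the sum of $im$ copies of $\F^d$ indexed by $j\le i$ and $l\le m$, and let $\xi_{j,l}$ be the product of the coordinates of the copy $(j,l)$. Put
$$Q_\alpha=\sum_{j=1}^i\alpha_j\sum_{l=1}^m\xi_{j,l}.$$
Let $Y_i(\alpha)$ be the set of maps $y:H\to Y_{i-1}(\alpha)$ such that $y-Q_\alpha e$, viewed as a map to $E_{i-1}/L$, has degree $<d$. This condition is linear in $(\alpha,y)$. It is invariant under $G_{i-1}$ by the choice of $e$, and under $H$ because $Q_\alpha$ has degree at most $d$. It is satisfied by $y^0+Q_\alpha e$ for any $y^0\in Y_{i-1}(\alpha)$.

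The space $V_i$ contains all maps $H\to V_{i-1}$ of degree $<d$. Using products of $d-1$ affine functions, we can give such a map arbitrary values at $d$ given points. So the values of $y\in Y_i(\alpha)$ at any $d$ distinct points of $H$ are independent and uniformly distributed in $Y_{i-1}(\alpha)$.

We arrange that every such family of linear forms on every $E_j$, lifted by the maps $\pi$, is used in infinitely many even steps. Let $Y(\alpha)$ be the inverse limit. The maps $(y,y')\mapsto y\pm y'$ are the required factor maps.

Let $g_1,\dots,g_r$ be distinct modulo $G_j$, with $r\le j+2$. We claim that the coordinates $(g_ay)_j$ are independent. We argue by induction on the least $i\ge j$ such that $G_i$ contains all the $g_a$, the case $i=j$ being trivial. For $i>j$, write $g_a=g_a'+t_a$, with $g_a'\in G_{i-1}$ and $t_a$ in a fixed set of coset representatives, which is $H$ if $i$ is even. Then $(g_ay)_{i-1}=g_a'\,y_i(t_a)$. Since $r\le i+1$, the values $y_i(t)$ at the distinct points $t$ among the $t_a$ are independent and uniform. The $g_a'$ which share the same $t_a$ are distinct modulo $G_j$, so the induction hypothesis applies to them. This proves the claim, and hence mixing of all orders. The case $j=0$, $r=2$ gives freeness, as for $K$ above.

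Now let $\alpha^1,\dots,\alpha^n$ be linearly independent, and let $\lambda$ be any invariant probability measure on $Y(\alpha^1)\times\cdots\times Y(\alpha^n)$. To see that $\lambda$ is the product of the uniform measures, it suffices to show that $\int\omega^F d\lambda=0$ whenever
$$F(y^1,\dots,y^n)=\sum_{a=1}^n\chi_a(y^a_j),$$
where the $\chi_a$ are linear forms on $E_j$ which do not all vanish on $V_j$. Consider a step $i>j$ attached to this family. The forms $\chi_a$ vanish on $L$. So, as a function of $h\in H$,
$$F(hy^1,\dots,hy^n)\equiv Q_\beta(h),\qquad\beta=\sum_{a=1}^n\chi_a(e)\,\alpha^a.$$
For $i$ large, the sequences $\alpha^a$ restricted to their first $i$ terms are still independent, so one of $\beta_1,\dots,\beta_i$ is non-zero. Averaging over $H$ and using (\ref{bias}), we get $|\int\omega^Fd\lambda|\le\theta_d^{\,m}\le1/i$. Since $i$ can be taken arbitrarily large, the integral vanishes.

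\null\hfill$\blacksquare$

Taking $\alpha^1,\dots,\alpha^n$ and their sum, we get for each $n\ge2$ a family of $n+1$ mixing systems which has a non-product joining, while no proper subfamily has one.

All the systems above have zero entropy. Indeed, a free ergodic action of positive entropy has Bernoulli factors of every small entropy \cite{OW}. This rules out positive entropy for $X$, and hence for $K$. It also shows that at most one system in a pairwise disjoint triple from Theorem \ref{second} can have positive entropy, and that one is a factor of the product of the other two. Finally, $Y(0)$ is a factor of $Y(\alpha)\times Y(\alpha)$.

Let $\Gamma$ be any countable abelian group which contains an infinite direct sum of copies of $\Z$ or of $\Z/p\Z$. A homomorphism from this subgroup onto $\bigoplus_{\N}\Z/p\Z$ extends to a homomorphism from $\Gamma$ to the divisible group $\bigoplus_{\N}\Z(p^\infty)$, and its image is a group $G$ as above. So Problem B has a negative answer for weakly mixing actions of every such $\Gamma$.

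For mixing examples of the kind in Theorem \ref{second}, torsion is necessary. Suppose that $g$ has infinite order in an abelian group acting by affine maps on a compact abelian group $V$, and that the action is mixing. No non-trivial character is fixed by the linear part of $g$, so $y\mapsto gy-y$ is a factor map onto the linear action on $V$. Two such actions with the same non-trivial linear part are therefore never disjoint.

\vskip 1ex
{\em Variant.\ }
If weak mixing is all that is asked, there is a counterexample given by one formula, for the free abelian group of countably infinite rank. Let $\mathcal B$ be the countable set of non-empty clopen subsets of the Cantor set. For $\alpha\in\T={\mathbb R}/\Z$, let $X(\alpha)$ be the torus $\T^{\mathcal B}$ with Haar measure, and make the convention $x_\emptyset=\alpha$. For $B\in\mathcal B$ put
$$(T_Bx)_A=\begin{cases}x_A+x_{A\setminus B}&\hbox{if } B\subset A,\\ x_A&\hbox{otherwise.}\end{cases}$$
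On $\T^{\mathcal B\cup\{\emptyset\}}$ we have $T_B=I+N_B$, where $N_BN_{B'}$ equals $N_{B\cup B'}$ if $B\cap B'=\emptyset$, and $0$ otherwise. So the $T_B$ are commuting affine bijections of $X(\alpha)$. Addition makes $X(\alpha+\beta)$ a factor of $X(\alpha)\times X(\beta)$.

A non-trivial character of $X(\alpha)\times X(\beta)$ is given by a non-zero finitely supported family $(m_A)_{A\in\mathcal B}$ in $\Z^2$. Let $A$ be maximal under inclusion in its support. If $B\in\mathcal B$ is a proper subset of $A$, then $T_B^n$ turns the character into a multiple of a character whose coefficient at $A\setminus B$ is $m_{A\setminus B}+nm_A$. These characters are distinct for distinct $n$, so the product is ergodic. Taking $\beta=\alpha$, we see that $X(\alpha)$ is weakly mixing.

On the other hand, $T_A$ multiplies the character by a constant of argument $2\pi\,m_A\cdot(\alpha,\beta)$. If $1$, $\alpha$ and $\beta$ are rationally independent, this constant is not $1$, so Haar measure is the only invariant probability measure on the product. In that case the weakly mixing systems $X(\alpha)$, $X(\beta)$ and $X(\alpha+\beta)$ are pairwise disjoint, and the third is a factor of the product of the first two.

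\null\hfill$\blacksquare$

\end{document}
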